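\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Short-time statistics of extinction in multispecies reaction kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider any number of species of particles which compete in pairs, reproduce, decay and convert into one another. We determine the tail $T\to0$ of the extinction-time distribution $\mathcal P(T)$ of a large population, including the pre-exponential factor, for every symmetric positive definite competition matrix that permits coexistence. This extends recent results for exactly solvable one-species reactions to Lotka--Volterra communities, networks of sites and metastable populations. The prefactor contains one factor for each eigenvalue $\rho$ of the normalized competition matrix, and it has a transition with no one-species counterpart. A composition mode contributes $\sqrt{\cos\pi\rho}$ if $\rho<1/2$, a factor proportional to $|\ln T|^{-1/2}$ if $\rho=1/2$, and an anomalous power $T^{\rho-1/2}$ if $\rho>1/2$. If pairs can also annihilate, the transition disappears and the whole prefactor has a closed form. We prove these results by bounding a Laplace-space WKB solution from both sides and matching it to an inner solution, which is a P\'olya urn.
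\end{abstract}

\maketitle

\section{Introduction}

When particles remove one another in pairs, even an arbitrarily large population can vanish in a finite time. The probability density $\mathcal P(T)$ of the extinction time then has an essential singularity at $T=0$. Our subject is the full asymptotic form of this tail, which is encoded in the large-$s$ behavior of
\begin{equation}
R(s)=\int_0^\infty e^{-sT}\mathcal P(T)\,dT .
\end{equation}

Much is known for one species. Binary annihilation was solved exactly long ago \cite{McQuarrie}. The exponential part of the tail follows from the time-dependent WKB method \cite{EK}, and its logarithmic order was established for a class of birth and death processes in Ref.~\cite{BMR}. Degany, Assaf and Meerson \cite{DAM} recently calculated the large prefactor by matching a Laplace-space WKB solution to an inner solution, extending a method developed for Langevin dynamics \cite{Meerson}. They treated extinction for $2A\to0$ and for $2A\to A$, $A\to0$, and blowup for $2A\to3A$. In these examples the sequence of visited states is deterministic, and $R(s)$ is an explicit product. They proposed rapid extinction of a metastable population as a next problem. For several species or sites, WKB studies have mostly addressed slow extinction from a metastable state \cite{review,Khasin}. We know of no calculation of the short-time prefactor in that setting.

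Here we consider $L$ species and the reactions
\begin{equation}\label{reactions}
A_i+A_j\xrightarrow{(1-q)c_{ij}}A_j,\quad
A_i+A_j\xrightarrow{qc_{ij}}0,\quad
A_i\xrightarrow{\nu_i}0,\quad
A_i\xrightarrow{b_i}2A_i,\quad
A_i\xrightarrow{D_{ij}}A_j .
\end{equation}
Binary rates refer to each ordered pair of distinct particles, and $0\le q\le1$. The unary rates are arbitrary nonnegative constants, with $D_{ii}=0$. For $q=0$ this is the stochastic Lotka--Volterra competition model, which has a long-lived metastable state when the birth rates are large. The index $i$ can also label the sites of a network, with hopping rates $D_{ij}$.

We assume that the nonnegative matrix $\mathsf c=(c_{ij})$ is symmetric and positive definite, and that the solution $p$ of $\mathsf c\,p=(1,\dots,1)$ has positive components. These are the classical conditions for stable coexistence of symmetric competitors with equal growth rates \cite{MacArthur}. We rescale time so that $\sum_ip_i=1$, and define
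\begin{equation}
\bar\nu=\sum_ip_i\nu_i,\qquad \bar b=\sum_ip_ib_i,\qquad \bar D=\sum_{i,j}p_iD_{ij}.
\end{equation}
Let $v_0=(\sqrt{p_i}),v_1,\dots,v_{L-1}$ be orthonormal eigenvectors of the matrix $\sqrt{p_i}\,c_{ij}\sqrt{p_j}$, with eigenvalues $\rho_0=1,\rho_1,\dots,\rho_{L-1}$. By the Perron--Frobenius theorem, $0<\rho_a\le1$. We describe a state $n=(n_1,\dots,n_L)$ by its size, or level, $N$ and by its composition modes $\xi_a$:
\begin{equation}
N=\sum_in_i,\qquad \xi_a=\sum_i\frac{v_{ai}\,n_i}{\sqrt{p_i}},\qquad a=1,\dots,L-1 .
\end{equation}
Sums and products over $a$ run from $1$ to $L-1$ unless stated otherwise.

Initially the $n_i$ are independent Poisson variables with means $Mp_i$. The rates are fixed, and $\simeq$ means that the ratio of the two sides tends to $1$ as
\begin{equation}\label{limit}
T\to0,\qquad MT^2\to\infty .
\end{equation}
This includes taking $M\to\infty$ first. The symbols $C$ and $\epsilon$ stand for positive constants that may change from line to line.

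The new difficulty is the sum over the orders in which particles of different species disappear. We will see that the last stage of extinction, read backward in time, is a generalized P\'olya urn. In such urns a mode fluctuates on the scale $\sqrt N$ if $\rho_a<1/2$, and on the scale $N^{\rho_a}$ if $\rho_a>1/2$ \cite{Freedman,Janson}. Rapid extinction, however, selects $\xi_a=O(\sqrt N)$ at $N\sim1/T$. The cost of this selection changes the power of $T$ in the prefactor.

Section~\ref{sec:comp} states and proves the result for $q=0$. Section~\ref{sec:ann} does the same for $q>0$, and Sec.~\ref{sec:disc} discusses both. The Appendix extends the $q=0$ result to deterministic initial states of arbitrary positive composition.

\section{Competition, Birth and Decay}\label{sec:comp}

\subsection{Result and Special Cases}

Let $q=0$, and suppose that every species either decays or is linked to a decaying species by a chain of nonzero $c_{ij}$. We will prove that
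\begin{equation}\label{main}
\mathcal P(T)\simeq\frac{\sqrt8\,f\,e^{-\bar b/2}}{\Gamma(\bar\nu)}
\left(\frac{\pi}{2T}\right)^{\bar\nu+3/2}e^{-\pi^2/(4T)}
\prod_aZ\!\left(\rho_a,\frac{\pi^2}{4T^2}\right),
\end{equation}
where
\begin{equation}\label{Z}
Z(\rho,s)=
\begin{cases}
\sqrt{\cos\pi\rho}, & \rho<1/2,\\[2pt]
\sqrt{\pi/\ln s}, & \rho=1/2,\\[2pt]
\dfrac{\sqrt{2\pi\Gamma(\rho)\Gamma(\rho+1)}}{\Gamma(\rho+1/2)}\,s^{1/4-\rho/2}, & \rho>1/2 .
\end{cases}
\end{equation}
The constant $f$ equals $1$ if no composition mode has $\rho_a>1/2$. To define it in general, start from $n=0$ and add particles one at a time, choosing species $i$ with probability
\begin{equation}\label{urn}
u_i(n)=\frac{p_i\,[\nu_i+(\mathsf c\,n)_i]}{N+\bar\nu}.
\end{equation}
These probabilities sum to one because $\mathsf c$ is symmetric and $\mathsf c\,p=(1,\dots,1)$. With $\langle\cdot\rangle_N$ denoting the average over this urn after $N$ steps,
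\begin{equation}\label{f}
f=\lim_{N\to\infty}f_N,\qquad
f_N=\Bigg\langle\prod_{a:\,\rho_a>1/2}\sqrt{\frac{2\rho_a-1}{2\pi}}\;N^{\rho_a-1/2}\,e^{-(2\rho_a-1)\xi_a^2/(2N)}\Bigg\rangle_{\!N}.
\end{equation}
Thus $f_N$ is a Gaussian-smoothed density of the variables $\xi_a/N^{\rho_a}$ at the origin. We will show that the limit exists and that $0<f<\infty$.

For $L=1$ and $b_1=0$, Eq.~(\ref{main}) is the coalescence and decay result of Ref.~\cite{DAM}, whose time variable is $2T$ and whose decay parameter is $\bar\nu/2$. Births multiply the tail by $e^{-\bar b/2}$, whether or not they create a metastable state. The rates $D_{ij}$ do not appear.

For diagonal $\mathsf c$, all $\rho_a=1$ and Eq.~(\ref{urn}) is the classical P\'olya urn. Its Dirichlet-multinomial distribution and Stirling's formula give
\begin{equation}
f=\Gamma(\bar\nu)\prod_i\frac{p_i^{\,p_i\nu_i-1/2}}{\Gamma(p_i\nu_i)} .
\end{equation}
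This solves the problem for on-site coalescence, birth and decay on any finite network. It also provides a check. Without births and hopping the sites are independent, and multiplying their cumulative distributions, taken from Ref.~\cite{DAM}, leads to Eq.~(\ref{main}) again.

Finally, take $L\ge2$ equivalent species, and let $\alpha<1$ be the ratio of interspecific to intraspecific competition. Every composition mode has $\rho=(1-\alpha)/[1+(L-1)\alpha]$, so the transition is at $\alpha=1/(L+1)$. Above this value the tail is that of a single species times $(\cos\pi\rho)^{(L-1)/2}$. Below it, the power of $T$ varies continuously with $\alpha$.

\subsection{Laplace-Transformed Master Equation}\label{sec:master}

Given its total size $m$, the initial state has the multinomial distribution
$\mu(n)=N!\prod_ip_i^{n_i}/n_i!$ on the level $N=m$. Let $P_n(t)$ be the state probabilities and $e_i$ the unit vectors. The flux $\mathcal P(T)=\sum_i\nu_iP_{e_i}(T)$ is bounded, and $m\ge M/2$ except with probability at most $e^{-\epsilon M}$. It is therefore enough to prove Eq.~(\ref{main}) for a given total $m\gg T^{-2}$.

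Accordingly, we take real $s\to\infty$ with $m/s\to\infty$. All constants below are independent of $s$ and $m$. Until Sec.~\ref{sec:inner} we make no assumption on the decay rates.

Set
\[
V=\sum_a\rho_a\xi_a^2,\qquad \tau=\sum_a\rho_a,\qquad s_N=s+N^2 .
\]
We have $n\cdot\mathsf c\,n=N^2+V$, $\sum_ip_ic_{ii}=1+\tau$, $n=Np+O(|\xi|)$ and $|\xi|\le CN$. Hence the total jump rate in state $n$ is
\begin{equation}\label{w}
w(n)=N^2+V+(\bar\nu+\bar b+\bar D-1-\tau)N+O(|\xi|).
\end{equation}
In particular, $\epsilon s_N\le s+w(n)\le Cs_N$.

Let $\hat P_n(s)$ be the Laplace transform of $P_n(t)$, and put $H(n)=[s+w(n)]\hat P_n/\mu(n)$. Then $R(s)=H(0)$, and the forward master equation becomes
\begin{equation}\label{H}
H(n)=\delta_{N,m}+\sum_{n'}\frac{W(n,n')}{s+w(n')}\,H(n').
\end{equation}
The nonzero weights describe time-reversed deaths, conversions and births:
\begin{equation}
W(n,n+e_i)=(N+1)(N+\bar\nu)u_i(n),\quad
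W(n,n+e_i-e_j)=\frac{D_{ij}p_in_j}{p_j},\quad
W(n,n-e_i)=\frac{b_in_i(n_i-1)}{Np_i}.
\end{equation}
We call these upward, sideways and downward steps. Iterating Eq.~(\ref{H}) generates the sum over all jump sequences, so $H$ is its minimal nonnegative solution.

We first remove the rapid dependence on $N$. Define
\begin{equation}\label{Lambda}
\Lambda_N=\prod_{j=N}^{m-1}\frac{(j+1)(j+\bar\nu)}{d_j},\qquad
d_N=s+(N+1)(N+\bar\nu)-\tau N+\frac{\bar b\,Ns}{s_N}.
\end{equation}
For $1\le N<m$ the ratio $H/\Lambda_N$ is invariant under the kernel
\begin{equation}
K(n,n')=\frac{\Lambda_{N'}}{\Lambda_N}\,\frac{W(n,n')}{s+w(n')}.
\end{equation}

Consider the row sum $\kappa(n)=\sum_{n'}K(n,n')$. An upward step contributes $u_id_N/[s+w(n+e_i)]$, where by Eq.~(\ref{w})
\[
s+w(n+e_i)=d_N+V+\bar DN+\bar bN^3/s_N+O(1+|\xi|).
\]
Since $\Lambda_{N-1}/\Lambda_N=[N^2+O(N)]/s_N$, the numerators of the other steps add up to $\bar DN+\bar bN^3/s_N+O(1+|\xi|)$. Their denominators differ from the upward ones by $O(N)$. Therefore
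\begin{equation}\label{kappa}
\kappa(n)=1-\frac{V+O(1+|\xi|)}{s+w(n+e_1)}\le1+\frac{C-\epsilon|\xi|^2}{s_N}.
\end{equation}
The inequality uses the positive definiteness of $\mathsf c$, and it holds for all compositions.

Let $\langle\cdot\rangle$ be the average over one step with probabilities $K/\kappa$, and let $\Delta$ denote an increment. Upward steps have probabilities $u_i[1+O(N/s_N)]$, and the other steps have total probability $O(N/s_N)$. Equation~(\ref{urn}) then gives
\begin{equation}\label{moments}
\langle\Delta N\rangle=1+O(1/N),\qquad
\langle\Delta\xi_a\rangle=\frac{\rho_a\xi_a}{N}+O(1/N),\qquad
\langle\Delta\xi_a\Delta\xi_{a'}\rangle=\delta_{aa'}+O\!\left(\frac{1+|\xi|}{N}\right).
\end{equation}

\subsection{Laplace-Space WKB Approximation}

We now approximate the solution of
\begin{equation}\label{h}
h=Kh\quad(1\le N<m),\qquad h=1\quad(N=m)
\end{equation}
by the Gaussian
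\begin{equation}\label{g}
g(n)=G_N\exp\Big(-\frac12\sum_a\phi_a\xi_a^2\Big),\qquad
G_N=\prod_aY_a^{-1/2},\qquad \phi_a=-\frac{Y_a'}{Y_a}.
\end{equation}
Here primes denote derivatives with respect to $N$. As in the Gelfand--Yaglom method \cite{GY}, the $Y_a$ solve linear equations,
\begin{equation}\label{Y}
Y_a''+\frac{2\rho_a}{N}Y_a'=\frac{2\rho_a}{s_N}Y_a,\qquad Y_a(m)=1,\quad Y_a'(m)=0 .
\end{equation}
Equivalently, $\psi_a=N\phi_a$ obeys
\begin{equation}\label{riccati}
-N\psi_a'=\psi_a(2\rho_a-1-\psi_a)+2\rho_aN^2/s_N,\qquad \psi_a(m)=0 .
\end{equation}
The right side is positive at $\psi_a=0$ and negative at $\psi_a=2\rho_a$. Thus $0\le\psi_a\le2\rho_a$ for all $N\le m$, and
\begin{equation}\label{phibounds}
\phi_a=O(N^{-1}),\quad \phi_a'=O(N^{-2}),\quad \phi_a''=O(N^{-3}),\quad 0\le(\ln G_N)'\le L/N .
\end{equation}
If $\rho_a>1/2$ and $\psi_a\le2\rho_a-1$, the right side of Eq.~(\ref{riccati}) is positive, and it is at least $\rho_a$ when $N\ge\sqrt s$. Integrating downward from $N=2\sqrt s$, we find
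\begin{equation}\label{psilow}
\psi_a\ge\min(2\rho_a-1,\ \rho_a\ln2)\qquad(\rho_a>1/2,\ N\le\sqrt s).
\end{equation}

Call the set $|\xi|\le N^{3/5}$ the tube. There Eq.~(\ref{phibounds}) yields
\[
\Delta\ln g=\sum_a\Big[-\phi_a\xi_a\Delta\xi_a-\tfrac12\phi_a(\Delta\xi_a)^2+\tfrac12(\phi_a-\phi_a'\xi_a^2)\Delta N\Big]+O(N^{-7/5}).
\]
The first term is $O(N^{-2/5})$ and the others are $O(N^{-4/5})$. We expand the exponential to second order and use Eqs.~(\ref{kappa}) and (\ref{moments}):
\begin{equation}\label{residual}
\frac{Kg}{g}=1+\sum_a\xi_a^2\left[\frac{\phi_a^2-\phi_a'}{2}-\frac{\rho_a\phi_a}{N}-\frac{\rho_a}{s_N}\right]+O(N^{-6/5})=1+O(N^{-6/5}).
\end{equation}
The bracket vanishes by Eq.~(\ref{Y}).

Put $x=N/\sqrt s$ and suppress the mode index. In the variable $-x^2$, Eq.~(\ref{Y}) is the hypergeometric equation with parameters $(\rho,-\frac12;\rho+\frac12)$ \cite{DLMF}. Write $F={}_2F_1$. The solution $F(\rho,-\frac12;\rho+\frac12;-x^2)$ is regular at $x=0$ and grows linearly at infinity. The decaying solution is
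\begin{equation}\label{y}
y(x)=\frac{x^{-2\rho}}{1+2\rho}\,F\!\left(\rho,\tfrac12;\rho+\tfrac32;-x^{-2}\right)
=\frac{\Gamma(\rho+\frac12)}{\sqrt\pi\,\Gamma(\rho+1)}\int_0^1\left(\frac{1-v^2}{x^2+v^2}\right)^{\rho}dv .
\end{equation}
The conditions at $N=m$ give $y$ the coefficient $(m^2/s)^\rho[1+o(1)]$, and give the regular solution a coefficient $O(\sqrt s/m)$. For bounded $x$, therefore,
\begin{equation}\label{Yy}
Y\simeq(m^2/s)^{\rho}\,y(x),\qquad \psi=-x\,y_x/y+o(1).
\end{equation}
As $x\to0$, the integral in Eq.~(\ref{y}) gives
\begin{equation}\label{ysmall}
y\simeq
\begin{cases}
1/\cos\pi\rho, & \rho<1/2,\\[2pt]
(2/\pi)\ln(1/x), & \rho=1/2,\\[2pt]
\dfrac{\Gamma(\rho+1/2)^2}{\Gamma(\rho)\Gamma(\rho+1)}\,\dfrac{x^{1-2\rho}}{2\rho-1}, & \rho>1/2,
\end{cases}
\qquad -\frac{x\,y_x}{y}\to\max(0,2\rho-1).
\end{equation}

We also need $\Lambda_N$. We have
\[
\ln\frac{s+(j+1)(j+\bar\nu)}{d_j}=\frac{\tau j}{s_j}-\frac{\bar b\,js}{s_j^2}+O(1/s_j),
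\]
and the errors sum to $O(s^{-1/2})$. Replacing the remaining sums by integrals, we obtain, uniformly for bounded $x$,
\begin{equation}\label{Lambdaas}
\Lambda_N\simeq\lambda_N\left(\frac{m^2}{s_N}\right)^{\tau/2}e^{-\bar bs/(2s_N)},\qquad
\lambda_N=\prod_{j=N+1}^\infty\frac{j(j-1+\bar\nu)}{s+j(j-1+\bar\nu)} .
\end{equation}
Extending the last product to infinity costs only a factor $1+O(s/m)$.

\subsection{Error Bounds}

Equation~(\ref{residual}) holds only in the tube. To control all compositions we construct a positive function which $K$ strictly decreases. Let
\begin{equation}
Q=\sum_a\frac{\chi_a\xi_a^2}{N},\qquad
\chi_a=\begin{cases}1,&\rho_a\le1/2,\\ N^2/s_N,&\rho_a>1/2,\end{cases}
\end{equation}
and set
\begin{equation}\label{B}
B(n)=\beta_NG_N(A+Q)^k,\qquad k=10L+30 .
\end{equation}
Here $\beta_N=N^{-k/10}$ for $N\ge N_1$. The constants $A\ge1$ and $N_1$, and the remaining $\beta_N$, will now be chosen.

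By Eq.~(\ref{moments}), a mode with $\rho_a\le1/2$ contributes $(2\rho_a-1)\xi_a^2/N^2+O(1/N)\le C/N$ to $\langle\Delta Q\rangle$. Any other mode contributes at most $C/N+C\xi_a^2/s_N$. Moreover, $(\Delta Q)^2\le C(A+Q)/N$. Taylor's formula gives
\begin{equation}\label{Qstep}
\left\langle\left(1+\frac{\Delta Q}{A+Q}\right)^k\right\rangle\le1+\frac CA\left(\frac1N+\frac{|\xi|^2}{s_N}\right),
\end{equation}
with $C$ independent of $A$.

An upward step multiplies $N^{-k/10}G_N$ by at most $1-3/N+O(N^{-2})$. The other steps have probability $O(1/N)$ and multiply it by $1+O(1/N)$. Choose $A$ so that $C/A$ in Eq.~(\ref{Qstep}) is smaller than both $1$ and the $\epsilon$ of Eq.~(\ref{kappa}). Combining these estimates, we get
\begin{equation}\label{KB}
KB\le\left(1-\frac1{2N}\right)B
\end{equation}
for $N>N_1$, if $N_1$ is large enough.

On the finitely many levels $N\le N_1$ we have $\kappa\to1$, and sideways and downward steps have weights $O(1/s)$. For $N<N_1$ we take $\beta_N/\beta_{N+1}$ to be a large constant. Equation~(\ref{KB}) then holds on all levels $1\le N<m$ once $s$ is large. It follows that the restriction of $K$ to these levels has spectral radius below one. So Eq.~(\ref{h}) has a unique solution, and it obeys the comparison principle.

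Next put $g_\pm=g\exp(\pm A_1N^{-1/5})$. An upward step changes $N^{-1/5}$ by $-\frac15N^{-6/5}[1+O(1/N)]$. By Eq.~(\ref{residual}), a large constant $A_1$ ensures $Kg_+\le g_+$ and $Kg_-\ge g_-$ in the tube, for all $N$ above some constant.

At all other states $g\le CB/N$. For bounded $N$ this is clear. Outside the tube, some mode has $\xi_a^2/N\ge N^{1/5}/L$. If this mode has $\chi_a\ge1/2$, then $B\ge\epsilon G_NN^{k/10}\ge\epsilon Ng$. Otherwise $\rho_a>1/2$ and $N<\sqrt s$, and Eq.~(\ref{psilow}) gives $g\le G_N\exp(-\epsilon N^{1/5})\le CB/N$.

Since $\Delta\ln g=O(1)$ everywhere, we have $|Kg_\pm-g_\pm|\le Cg\le CB/N$ at these states. Equation~(\ref{KB}) now shows that $g_++CB$ is a supersolution and $g_--CB$ is a subsolution of Eq.~(\ref{h}). Hence
\begin{equation}\label{sandwich}
g\,e^{-A_1N^{-1/5}}-CB\le h\le g\,e^{A_1N^{-1/5}}+CB,\qquad 1\le N\le m .
\end{equation}

It remains to relate $h$ to $H$. Let $h_N^*$ be the maximum of $h$ on level $N$. Equation~(\ref{h}) gives
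\[
h_N^*\le(1+C/s)\,h_{N+1}^*+Cs^{-1/2}\max(h_N^*,h_{N-1}^*),
\]
with no downward term at $N=1$. Induction on $N$ yields $h_N^*\le2h_{N+1}^*$.

Let $H^*$ be the maximum of $H$ on level $m$, where $H\ge1$. By comparison, $h\le H/\Lambda_N\le H^*h$ for $1\le N\le m$. In particular, $H\le CH^*$ on level $m-1$. For $N\ge m$, the upward coefficients in Eq.~(\ref{H}) sum to at most $2$, and the others to $O(1/m)$. Thus $H^*m^{-(N-m)/2}$ is a supersolution above level $m$, and by minimality it bounds $H$ there. Equation~(\ref{H}) on level $m$ then gives $H^*\le1+Cm^{-1/2}H^*$. We conclude that
\begin{equation}\label{Hh}
H(n)\simeq\Lambda_N\,h(n)\qquad\text{uniformly for }1\le N\le m .
\end{equation}

\subsection{Inner Solution and Matching}\label{sec:inner}

We now use the assumption on the decay rates, so that $\bar\nu>0$. Fix a level $N\ge N_1$, let $s\to\infty$, and write
\[
\Xi=(s/m^2)^{\tau/2}\prod_aZ(\rho_a,s).
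\]
By Eqs.~(\ref{Yy}) and (\ref{ysmall}), $g/\Xi$ converges to the product inside the average in Eq.~(\ref{f}). In particular, $\lim G_N/\Xi\le CN^{L/2}$, and $h=O(\Xi)$ on all levels up to $N$.

On these levels $K(n,n+e_i)=u_i(n)+O(1/s)$, and all other entries of $K$ are $O(1/s)$. So the inner problem is the urn (\ref{urn}). Using Eq.~(\ref{H}) at $n=0$, then Eq.~(\ref{Hh}), and iterating Eq.~(\ref{h}) up to level $N$, we find
\begin{equation}\label{inner}
\frac{R(s)}{\Lambda_0\Xi}=\frac{\langle h\rangle_N}{\Xi}+o(1).
\end{equation}

At fixed $N$, only the modes with $\rho_a\le1/2$ survive in $Q$ as $s\to\infty$. For these modes and the urn, the calculation behind Eq.~(\ref{Qstep}) has no term $|\xi|^2/s_N$. Multiplying the one-step bounds gives $\lim\langle(A+Q)^k\rangle_N\le CN$, and therefore $\lim\langle B\rangle_N/\Xi\le C/N$. By Eq.~(\ref{sandwich}), every limit point of $R/(\Lambda_0\Xi)$ lies in the interval
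\[
\left[\,f_Ne^{-A_1N^{-1/5}}-C/N,\ \ f_Ne^{A_1N^{-1/5}}+C/N\,\right].
\]
This is true for every $N\ge N_1$. Consequently $f_N$ has a finite limit $f$, and $R/(\Lambda_0\Xi)\to f$.

To see that $f>0$, note that the urn reaches every state with all $n_i\ge1$. Indeed, the species can be introduced along the assumed chains, and $c_{ii}>0$ allows further additions. Choose such a state with $|\xi|=O(1)$ on a large fixed level. There Eq.~(\ref{sandwich}) gives $h\ge G_N/2$. Since $h\ge0$ everywhere, the right side of Eq.~(\ref{inner}) stays bounded away from zero.

The product $\lambda_0$ is the one-species transform evaluated in Ref.~\cite{DAM}. In our units, $\lambda_0\simeq2\pi s^{\bar\nu/2}e^{-\pi\sqrt s}/\Gamma(\bar\nu)$. The powers of $m$ in $\Lambda_0$ and $\Xi$ cancel, and
\begin{equation}\label{Rmain}
R(s)\simeq\frac{2\pi f\,e^{-\bar b/2}}{\Gamma(\bar\nu)}\,s^{\bar\nu/2}e^{-\pi\sqrt s}\prod_aZ(\rho_a,s).
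\end{equation}

\subsection{Inverse Laplace Transform}\label{sec:inverse}

An asymptotic at real $s$ does not by itself determine a density. We justify the inversion by the standard combination of exponential tilting and a Fourier bound \cite{CS}, in a form that will also serve in Sec.~\ref{sec:ann}.

Let $\varphi(t)$ be a linear combination, with nonnegative coefficients, of the $P_n(t)$ with $N\le J/T$, where $J$ is a constant. Put $s=\ell^2/T^2$ with a constant $\ell>0$. Suppose that, whenever $s'/s\to1$, the transform $\hat\varphi(s')$ is asymptotic to a positive constant times $e^{-2\ell\sqrt{s'}}$ times fixed powers of $s'$ and $\ln s'$. We claim that
\begin{equation}\label{inversion}
\varphi(T)\simeq\frac{s^{3/4}}{\sqrt{\pi\ell}}\,e^{sT}\hat\varphi(s).
\end{equation}

Let $t$ have the probability density $e^{-st}\varphi(t)/\hat\varphi(s)$, and set $X=s^{3/4}(t-T)$. For each real $\omega$, the mean of $e^{-\omega X}$ is
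\[
e^{\omega s^{3/4}T}\,\frac{\hat\varphi(s+\omega s^{3/4})}{\hat\varphi(s)}\to e^{\ell\omega^2/4}.
\]
Thus $X$ converges in distribution to a centered Gaussian of variance $\ell/2$, and its characteristic function converges pointwise.

The transform $\hat\varphi$ is a sum over jump sequences, with nonnegative coefficients, of products of factors $1/[s+w(n)]$. Each sequence visits every level between $J/T$ and $2J/T$, where $w\le Cs$. Therefore
\[
\frac{|\hat\varphi(s+i\omega s^{3/4})|}{\hat\varphi(s)}\le\left(1+\frac{\epsilon\omega^2}{\sqrt s}\right)^{-\epsilon\sqrt s}\le\frac1{1+\epsilon^2\omega^2}.
\]
By dominated convergence in the Fourier inversion formula, the density of $X$ at zero tends to $1/\sqrt{\pi\ell}$. This is Eq.~(\ref{inversion}). Taking $\varphi=\sum_i\nu_iP_{e_i}$ and $\ell=\pi/2$ turns Eq.~(\ref{Rmain}) into Eq.~(\ref{main}) and completes the proof.

\section{Annihilation}\label{sec:ann}

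\subsection{Result and Special Cases}

Now let $0<q\le1$, with no condition on the decay rates, and put $\ell=\arctan(1/\sqrt q)$. In the limit (\ref{limit}),
\begin{equation}\label{mainann}
\mathcal P(T)\simeq\left(1+\frac1q\right)^{(\bar\nu+q\bar b)/2}e^{-\bar b/2}\;
\frac{\ell^2}{T^2}\,e^{-\ell^2/T}
\prod_{a=0}^{L-1}F\!\left(\rho_a,\rho_a;\rho_a+\tfrac12;\frac1{1+q}\right)^{-1/2}.
\end{equation}
This product includes $\rho_0=1$, for which the hypergeometric function equals $(1+q)\ell/\sqrt q$.

For $L=1$, $q=1$ and no unary reactions, Eq.~(\ref{mainann}) gives $\sqrt{2/\pi}\,(\pi/4T)^2e^{-\pi^2/(16T)}$. After the change of time unit, this is half the annihilation tail of Ref.~\cite{DAM}. The factor $1/2$ is expected, because only the even initial populations die out.

As $q\to0$, Gauss's summation formula shows that the factor of a mode tends to $\sqrt{\cos\pi\rho_a}$ if $\rho_a<1/2$. For $\rho_a\ge1/2$ it tends to zero. Both limits agree with Eq.~(\ref{Z}).

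\subsection{Reduction to Pure Competition}

We use a thinning relation, known for on-site reactions from the work of Athreya and Swart \cite{AS}. Since $\mathsf c$ is symmetric, the generating function $\mathcal G(z,t)=\sum_nP_n(t)\prod_iz_i^{n_i}$ of the process (\ref{reactions}) obeys
\begin{equation}
\partial_t\mathcal G=\sum_{i,j}c_{ij}(q+z_j)(1-z_i)\,\partial_i\partial_j\mathcal G
+\sum_i\Big[(\nu_i-b_iz_i)(1-z_i)+\sum_jD_{ij}(z_j-z_i)\Big]\partial_i\mathcal G .
\end{equation}
In the variables $(q+z_i)/(1+q)$, this equation and its Poisson initial condition become those of a process with $q=0$ and parameters
\begin{equation}\label{tilde}
\tilde\nu_i=\nu_i+qb_i,\qquad \tilde b_i=(1+q)b_i,\qquad \tilde M=(1+q)M .
\end{equation}
Keep each particle of this auxiliary process independently with probability $1/(1+q)$. The resulting probability distribution solves the original master equation. The process does not explode, because births are linear, so that solution is unique.

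From now on $P_n$ and the other quantities of Sec.~\ref{sec:comp} refer to the auxiliary process. Its mean rates are $\tilde\nu=\bar\nu+q\bar b$ and $\tilde b=(1+q)\bar b$. The original population is extinct at time $T$ with probability $\sum_nP_n(T)\zeta^N$, where $\zeta=q/(1+q)$. Differentiation gives
\begin{equation}\label{flux}
\mathcal P(T)=\frac1q\sum_n\zeta^Nr(n)P_n(T),\qquad
r(n)=\sum_{i,j}c_{ij}n_i(n_j-\delta_{ij})+\sum_i\nu_in_i\ge0 .
\end{equation}
The coefficients $\zeta^Nr(n)$ are bounded, so we may again condition on a total $m\gg T^{-2}$. For a large constant $J$, the terms with $N>J/T$ contribute $O(e^{-2\ell^2/T})$. Let $\varphi$ be the sum of the remaining terms.

\subsection{Laplace-Space WKB Approximation}

Since $r(0)=0$, Eq.~(\ref{Hh}) gives
\begin{equation}\label{phihat}
\hat\varphi(s)\simeq\frac1q\sum_{1\le N\le J/T}\zeta^N\Lambda_N\sum_{n_1+\dots+n_L=N}\mu(n)\,\frac{r(n)}{s+w(n)}\,h(n).
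\end{equation}
Under $\mu$, the vector $\xi/\sqrt N$ converges to a standard Gaussian, and each of its moments is bounded. The term $B$ in Eq.~(\ref{sandwich}) thus has mean $o(G_N)$. The ratio $r/(s+w)$ is bounded, and it equals $x^2/(1+x^2)+o(1)$ when $|\xi|=O(\sqrt N)$. Uniformly for $x$ in compact subsets of $(0,\infty)$, the inner sum is therefore asymptotic to
\[
\frac{x^2}{1+x^2}\prod_a\big[Y_a(1+\psi_a)\big]^{-1/2}.
\]
By Eq.~(\ref{Yy}), $Y(1+\psi)\simeq(m^2/s)^\rho(y-xy_x)$. Termwise differentiation of Eq.~(\ref{y}) and Pfaff's transformation give
\begin{equation}
y-xy_x=x^{-2\rho}F\!\left(\rho,\tfrac12;\rho+\tfrac12;-x^{-2}\right)
=(1+x^2)^{-\rho}F\!\left(\rho,\rho;\rho+\tfrac12;\frac1{1+x^2}\right).
\end{equation}
The powers of $m^2/s$ and of $1+x^2$ cancel those in Eq.~(\ref{Lambdaas}).

The midpoint rule gives
\[
\ln\lambda_N=-\int_{N+\tilde\nu/2}^\infty\ln(1+s/v^2)\,dv+O(1/N).
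\]
In the same range of $x$ we thus have
\begin{equation}
\zeta^N\lambda_N\simeq(1+x^{-2})^{\tilde\nu/2}e^{-\sqrt s\,S(x)},\qquad
S(x)=2\arctan\frac1x-x\ln\left[\zeta(1+x^{-2})\right].
\end{equation}
The same formulas and Eq.~(\ref{sandwich}) bound the contribution of every level in Eq.~(\ref{phihat}) by $s^Ce^{-\sqrt s\,S(x)}$.

The function $S$ is strictly convex, with $S''=2/[x(1+x^2)]$. Its minimum is $S(\sqrt q)=2\ell$. The dominant levels therefore lie inside the WKB region, and no inner solution is needed. Laplace's method yields
\begin{equation}
\hat\varphi(s)\simeq\left(\frac{\pi\sqrt q}{1+q}\right)^{1/2}\left(1+\frac1q\right)^{\tilde\nu/2}e^{-\bar b/2}\,s^{1/4}e^{-2\ell\sqrt s}
\prod_{a=1}^{L-1}F\!\left(\rho_a,\rho_a;\rho_a+\tfrac12;\frac1{1+q}\right)^{-1/2}.
\end{equation}
The hypotheses of Sec.~\ref{sec:inverse} hold, and Eq.~(\ref{inversion}) gives Eq.~(\ref{mainann}).

\section{Summary and Discussion}\label{sec:disc}

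Equations~(\ref{main}) and (\ref{mainann}) give the short-time extinction tail, with relative error tending to zero, for any number of competing species. They reproduce both extinction tails of Ref.~\cite{DAM}. Since the birth rates are arbitrary, they also answer, for the reactions (\ref{reactions}), the question raised there about rapid extinction of metastable populations.

Once time is rescaled, the exponential factor carries no information about the structure of the community. That information is in the prefactor. For $q=0$ the prefactor is proportional to $T^{-\eta}|\ln T|^{-j/2}$, where $j$ is the number of modes with $\rho_a=1/2$ and
\begin{equation}
\eta=\bar\nu+\frac32-\sum_a\max\left(0,\rho_a-\frac12\right).
\end{equation}
For one species, the inner solution of the extinction problem fixes only a numerical factor. For several species it also determines the power of $T$.

Some limitations should be noted. When a composition mode has $\rho_a>1/2$, the constant $f$ is given by the convergent limit (\ref{f}), which we have evaluated in closed form only for diagonal $\mathsf c$. The estimates are not uniform in the rates, so they do not describe the crossovers near $\rho_a=1/2$ or $q=0$. For $q>0$ we have treated only the Poisson initial state. Nonsymmetric competition and multispecies blowup are not covered.

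\appendix*
\section{Other initial conditions for Sec.~\ref{sec:comp}}

Let $q=0$ and fix $T$. Start from a deterministic state of total size $m$ in which each species makes up at least a fixed positive fraction. We show that $\mathcal P(T)$ has a limit as $m\to\infty$ which does not depend on the initial composition. The Poisson state then has the same limit, so this limit obeys Eq.~(\ref{main}).

Consider the jump chain in forward time, and write $\sigma=n/N$. A step is a death of species $i$ with probability $\sigma_i(\mathsf c\sigma)_i/(\sigma\cdot\mathsf c\sigma)+O(1/N)$. Other steps have total probability $O(1/N)$. Before the chain first reaches a large level $N$, it visits each higher level $O(1)$ times on average.

Let $U=\sum_ip_i\ln(p_i/\sigma_i)$, and stop the chain if $U$ exceeds its initial value by $1$. Until then $|\Delta U|\le C/N$, the ratio of $U$ to $|\xi|^2/N^2$ is bounded above and below, and the mean increment of $U$ is
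\[
-\frac1N\left(1-\frac1{\sigma\cdot\mathsf c\sigma}\right)+O(N^{-2})\le-\frac{\gamma U}{N}+\frac C{N^2}
\]
for some constant $\gamma>0$. By Doob's inequality, the chain is stopped before level $N$ with probability $O(1/N)$. The mean increment of $N^{-\gamma}U$ is at most $CN^{-2-\gamma}$. Hence the unstopped paths contribute at most $C(N/m)^\gamma+C/N$ to the mean of $U$ at the first visit to level $N$. At that visit, for any $J>0$,
\begin{equation}\label{tight}
\limsup_{m\to\infty}\ \mathrm{Prob}\big(|\xi|>J\sqrt N\big)\le C/J^2+C/N .
\end{equation}

Next, take two states on level $2N$ with $|\xi|\le J\sqrt{2N}$. For large $N$, their hitting distributions on level $N$ have a common part of mass at least $\epsilon_J>0$. To see this, compare each chain with $N$ independent deaths of probabilities $p_i$. By the multinomial local limit theorem, the two comparison endpoints have a common part of mass $4\delta$, for some $\delta=\delta(J)>0$. Outside an event of comparison probability $\delta$, the whole path has $|\xi|=O(\sqrt N)$, and the logarithm of its likelihood ratio is bounded. The latter holds because this logarithm is then a martingale of variance $O(1)$ plus a drift $O(1)$. Removing the two exceptional events leaves a common part of mass $2\delta$, on which the true probabilities are at least a constant times the comparison ones. This proves the claim.

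Now run two chains, and couple their hitting distributions maximally on the successive levels $2^jN,2^{j-1}N,\dots,N$. Let both initial sizes tend to infinity. By Eq.~(\ref{tight}) and Markov's inequality, both chains satisfy the bound on $\xi$ at half of the $j$ attempts or more, except with probability $C/J^2+C/N$. The total variation distance between their distributions on level $N$ is thus asymptotically at most
\[
C/J^2+C/N+(1-\epsilon_J)^{j/2}.
\]

The time needed to reach level $N$ has mean $O(1/N)$. By the master equation for $P_{e_i}$, the flux $\sum_i\nu_iP_{e_i}(t)$ and its time derivative are bounded uniformly in the initial state. Neglecting that time therefore changes $\mathcal P(T)$ by $O(1/N)$. Sending $j$, $N$ and $J$ to infinity, in this order, shows that the difference between the two values of $\mathcal P(T)$ tends to zero. This proves the assertion.

\end{document}
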